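# Norming vectors and unique minimality of Fourier projections on $L_p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Among the projections of $L_p(\mathbb T)$ onto the trigonometric polynomials with a given finite spectrum, the Fourier projection has the least norm. We show that it need not be the only such projection: for every $1<p\neq2<\infty$, some finite symmetric spectrum admits an infinite-dimensional set of minimal projections. In the other direction, we prove that the $n$-th partial sum operator is the unique minimal projection as soon as $p$ or its conjugate exponent exceeds $C\log(n+1)$. Both results come from a study of norming vectors.

## 1. Introduction and main results

### 1.1. Minimal projections and Fourier projections

Let $Y$ be a finite-dimensional subspace of a real or complex Banach space $X$. A projection of $X$ onto $Y$ is *minimal* if no projection onto $Y$ has smaller norm. We take $X=L_p=L_p(\mathbb T)$, and $Y$ is the space $\mathcal T_\Lambda$ of trigonometric polynomials with spectrum in a non-empty finite symmetric set $\Lambda\subseteq\mathbb Z$. The *Fourier projection* onto $\mathcal T_\Lambda$ is
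$$F_\Lambda f(t)=\sum_{j\in\Lambda}\hat f(j)e^{ijt}.$$
For $\Lambda=\{-n,\dots,n\}$ we denote it by $F_n$.

Lozinski [9] proved in 1948 that $F_n$ is minimal on $C(\mathbb T)$, and averaging over translations shows that every $F_\Lambda$ is minimal on every $L_p$ (see [11]). Uniqueness is harder. Cheney, Hobby, Morris, Schurer and Wulbert [1] established it for $F_n$ on $C(\mathbb T)$, and Lambert [7] did so on $L_1$. Other spectra are studied, for the uniform and $L_1$ norms, in [2] and [7].

For $1<p\ne2<\infty$ the known results are much more limited. Shekhtman and Skrzypek [13] related the problem to norming functionals and deduced that $F_1$ is the unique minimal projection when $p$ or its conjugate exponent is an even integer. They also proved that minimal projections onto two-dimensional subspaces of $L_p$ are unique [12], and that this fails for a three-dimensional subspace of $\ell_p^5$ [14]; see [6] for further results. We know of no translation-invariant example of non-uniqueness in this range of $p$, and of no uniqueness theorem for $F_n$ with $n\geq2$. (We were unable to consult the note [15].)

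### 1.2. Main results

We address the following problem.

**Question 1.1.** Let $1<p<\infty$. Is a Fourier projection always the only minimal projection of $L_p$ onto its range? Is this true at least for $F_n$?

For $p=2$ the answer is clearly positive. Our first theorem settles the first question for every other exponent.

**Theorem 1.2.** *Let $\mathcal E$ be a compact subset of $(1,\infty)\setminus\{2\}$. There is a finite symmetric set $\Lambda\subseteq\mathbb Z$ such that, for every $p\in\mathcal E$, the minimal projections of real or complex $L_p$ onto $\mathcal T_\Lambda$ form an infinite-dimensional convex set.*

So translation invariance and the geometry of $L_p$ cannot by themselves give uniqueness for $F_n$. Using properties of the Dirichlet kernel, we obtain the following.

**Theorem 1.3.** *There is an absolute constant $C_0$ with the following property. If $n\geq1$, $1<p<\infty$ and*
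$$\max\Bigl(p,\frac p{p-1}\Bigr)\geq C_0\log(n+1),$$
*then $F_n$ is the only minimal projection of real or complex $L_p$ onto the trigonometric polynomials of degree at most $n$.*

This is only a partial answer to the second question. We treat all exponents when $n=1$, but for $n\geq2$ the remaining exponents are left open.

### 1.3. About the proofs

For Theorem 1.2, we construct a Fourier projection with even frequencies to which a block acting on odd frequencies can be added without changing the norm. The obstacle is that norming vectors vanish at some points, so we need to bound a negative moment of these vectors. The bound comes from the second-order condition at a norming vector, combined with the flatness of the Rudin–Shapiro polynomials. Second-order conditions of this kind go back to Kan [5]. We obtain ours by differentiating twice, as do Grivaux, Matheron and Menet [3, Section 4], who also enlarge certain contractions of real $\ell_3$ without changing their norm.

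For Theorem 1.3, we show that the Fourier coefficients of order at most $n$ of the norming vectors of $F_n$ do not vanish. The main point is that, for large $p$, a norming functional is close to a point mass, uniformly in $n$.

### 1.4. Organization of the paper

Section 2 contains two general lemmas, illustrated by the case of $F_1$. We prove Theorem 1.2 in Section 3 and Theorem 1.3 in Section 4. Section 5 records two questions.

### 1.5. Notation

We write $\mathbb T=\mathbb R/2\pi\mathbb Z$, with normalized measure $m$. For $t\in\mathbb T$, $|t|$ is the distance to $0$. Integrals with no indicated measure are taken with respect to $m$. We set $\langle f,g\rangle=\int fg$, $e_j(t)=e^{ijt}$ and $\tau_sf=f(\cdot+s)$. The exponent conjugate to $p$ is $q$, and $J_r(x)=|x|^{r-1}\operatorname{sgn}x$. The letters $c,C$ denote positive absolute constants, which may change from line to line. Recall that a real operator has the same norm on real and on complex $L_p$.

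We use the following classical facts (see [16]).

- *Bernstein–Szegő inequality.* If $Z$ is an algebraic polynomial of degree at most $d$ with $|\operatorname{Re}Z|\le1$ on the unit circle, then $|Z'|\le d$ on the closed disc. In particular $\|w'\|_\infty\le d\|w\|_\infty$ for trigonometric polynomials $w$ of degree at most $d$.
- *Kolmogorov's inequality.* $m(|F_n\psi|\geq y)\le C\|\psi\|_1/y$ for all $n$ and all $y>0$.
- *Lebesgue constants.* The kernel of $F_n$ has $L_1$-norm $\frac4{\pi^2}\log(2n+1)+O(1)$.

## 2. Norming pairs and minimal projections

### 2.1. Two general lemmas

Let $T\neq0$ be a real finite-rank operator on $L_p$, $1<p<\infty$. A *norming pair* for $T$ is a pair $(f,g)$ of real functions with $\|f\|_p=\|g\|_q=1$ and $\langle Tf,g\rangle=\|T\|$. Such pairs exist by reflexivity. Given one, we always write
$$\lambda=\|T\|,\qquad u=Tf/\lambda,\qquad v=T^*g/\lambda .$$
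Then $\|u\|_p=\|v\|_q=1$, and the equality case of Hölder's inequality gives
$$g=J_p(u),\qquad f=J_q(v).\tag{2.1}$$

The first lemma is a form of the criterion used in [13]; see also [8].

**Lemma 2.1.** *The projection $F_\Lambda$ is minimal on $L_p$. Let $(f,g)$ be a norming pair for it. If $\hat g$ has no zero in $\Lambda$, then $F_\Lambda$ is the only minimal projection of $L_p$ onto $\mathcal T_\Lambda$. If $\hat f$ has no zero in $\Lambda$, the same holds in $L_q$.*

*Proof.* Let $\Pi$ be a projection onto $\mathcal T_\Lambda$. Testing on characters shows that $\int\tau_{-s}\Pi\tau_s\,dm(s)=F_\Lambda$. So the continuous function $s\mapsto\langle\Pi\tau_sf,\tau_sg\rangle$ has mean $\lambda$, and $\|\Pi\|\geq\lambda$.

If $\|\Pi\|=\lambda$, this function is identically $\lambda$. Both $\Pi^*\tau_sg$ and $F_\Lambda^*\tau_sg$ then have norm at most $\lambda$ and take the value $\lambda$ at $\tau_sf$. Since $L_p$ is smooth, they are equal. Hence, for $\psi\in L_p$, the polynomial $(\Pi-F_\Lambda)\psi\in\mathcal T_\Lambda$ is annihilated by every translate of $g$. It is therefore zero if $\hat g$ has no zero in $\Lambda$.

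The last assertion follows because $(g,f)$ is a norming pair for $F_\Lambda$ on $L_q$. ∎

The second lemma is a dual form of the second-order condition.

**Lemma 2.2.** *Let $p>2$, let $T$ have a bounded kernel, and let $(f,g)$ be a norming pair for $T$. Put $a=|u|^{p-2}$ and $b=|v|^{q-2}\in(0,\infty]$. Then, for every bounded real function $\varphi$,*
$$\int b\,\bigl(T^*(a\varphi)\bigr)^2\le\lambda^2\int a\varphi^2,$$
*with the convention $\infty\cdot0=0$.*

*Proof.* For real $\psi\in L_p$, the function $s\mapsto\lambda^p\|f+s\psi\|_p^p-\|T(f+s\psi)\|_p^p$ is non-negative, of class $C^2$, and zero at $0$. So its second derivative at $0$ is non-negative. Since $|f|^{p-2}=1/b$ by (2.1), this says that
$$\int a\,(T\psi)^2\le\lambda^2\int\psi^2/b .$$
Let $\chi=T^*(a\varphi)$, $b_k=\min(b,k)$ and $X_k=\int b_k\chi^2<\infty$. Taking $\psi=b_k\chi$, we get
$$X_k=\langle T\psi,a\varphi\rangle\le\Bigl(\int a(T\psi)^2\Bigr)^{1/2}\Bigl(\int a\varphi^2\Bigr)^{1/2}\le\lambda X_k^{1/2}\Bigl(\int a\varphi^2\Bigr)^{1/2}.$$
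Thus $X_k\le\lambda^2\int a\varphi^2$, and we let $k\to\infty$. ∎

### 2.2. The case of degree one

These lemmas give a short proof of the theorem of [13], with no arithmetic restriction on $p$.

**Proposition 2.3.** *For every $1<p<\infty$, $F_1$ is the only minimal projection of $L_p$ onto its range.*

*Proof.* By Lemma 2.1, it suffices to show that, for $p>2$, neither $u$ nor $v$ is constant or has mean zero. Testing $F_1$ on $J_q(\cos)$ gives $\lambda\geq\lambda_0:=2\|\cos\|_p\|\cos\|_q>1$. If $u$ or $v$ were constant, then $f,g,u,v$ would all be constant by (2.1), and $\lambda$ would be $1$.

Suppose that $u$ or $v$ has mean zero. After a translation, (2.1) gives $u=\cos/\|\cos\|_p$, $v=\cos/\|\cos\|_q$ and $\lambda=\lambda_0$. Then $a$ is $\pi$-periodic, so $F_1a=\int a$. Lemma 2.2 with $\varphi=1$ yields $\int a\int b\le\lambda^2$. On the other hand, $\int|\cos|^{r-2}=\frac r{r-1}\int|\cos|^r$ for $r>1$. Hence $\int a\int b=\frac{pq}4\lambda^2>\lambda^2$, a contradiction. ∎

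## 3. Spectra with many minimal projections

In this section we prove Theorem 1.2.

### 3.1. The spectrum

Let $N$ be a power of $2$, and let $P,Q$ be the Rudin–Shapiro polynomials of length $N$ [10]. They have the form $\sum_{j=0}^{N-1}\pm e_j$ and satisfy $|P|^2+|Q|^2=2N$. With $G=e_0+\dots+e_{N-1}$, put
$$B_1=\tfrac12(G+P),\quad B_2=\tfrac12(G-P),\quad B_3=\tfrac12(G+Q),\quad B_4=\tfrac12(G-Q).$$
These polynomials have coefficients in $\{0,1\}$, and
$$\sum_{l=1}^4|B_l|^2=|G|^2+N.\tag{3.1}$$
Define a symmetric set $\Gamma\subseteq[-9N,9N]$ by
$$W:=2\operatorname{Re}\sum_{l=1}^4e_{2lN}B_l=\sum_{j\in\Gamma}e_j .$$
Let $S=F_{2\Gamma}$, where $2\Gamma=\{2j:j\in\Gamma\}$. The kernel of $S$ is $W(2x-2s)$.

Let $\mathcal R$ be the set of finite-rank operators with a real kernel $r$ such that
$$|r|\le3,\qquad r(x+\pi,s)=r(x,s+\pi)=-r(x,s).$$
The theorem will follow from the next statement.

**Proposition 3.1.** *Let $2<p_1\le p_2<\infty$. If $N$ is large enough, then $\|S+R\|=\|S\|$ on $L_p$ for all $p\in[p_1,p_2]$ and all $R\in\mathcal R$.*

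### 3.2. Two properties of the kernel

**Lemma 3.2.** *On $L_p$, $p>2$, we have $\|S\|\geq cN^{1/2-1/p}-\frac12$.*

*Proof.* The substitution $t\mapsto2t$ gives $\|S\|\geq\|F_\Gamma\|$. Now $F_\Gamma(e_{2N}P)=\frac12e_{2N}(G+P)$, while $\|P\|_p\le\sqrt{2N}$ and $\|G\|_p\geq cN^{1-1/p}$. ∎

The second property says that, at scale $1/N$, the kernel is nowhere small.

**Lemma 3.3.** *For every $x\in\mathbb T$,*
$$\int_0^{1/36}\Bigl(\int_0^yW(x-s/N)\,ds\Bigr)^2dy\geq cN .$$

*Proof.* Put $\omega(x)=\sqrt N+N/(1+N|x|)$. Since $|G(x)|=|\sin(Nx/2)/\sin(x/2)|$, we have $|B_l|\le C\omega$. Also $\omega(x-s/N)\le(1+|s|)\,\omega(x)$ for $s\in\mathbb R$. Choosing $s\in[-\pi,\pi]$ with $|\sin((Nx-s)/2)|=1$, we get $|G(x-s/N)|\geq2N/(\pi+N|x|)$.

By these estimates and (3.1), the functions
$$\beta_l(s)=e_{2lN}(x)\,B_l(x-s/N)/\omega(x),\qquad s\in\mathbb R,$$
satisfy, for fixed absolute constants $c_1,C_1>0$,
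$$\operatorname{supp}\hat\beta_l\subseteq[-1,0],\qquad|\beta_l(s)|\le C_1(1+|s|),\qquad\max_{|s|\le\pi}\sum_l|\beta_l(s)|^2\geq c_1.\tag{3.2}$$
Here $\hat\beta_l$ is the Fourier transform in the sense of distributions.

Let $\mathcal K$ be the set of all quadruples $\beta$ of continuous functions satisfying (3.2). Each $\beta_l$ is reproduced by convolution with one fixed Schwartz function, so $\mathcal K$ is locally equicontinuous. It is also closed under locally uniform convergence, and hence compact for that topology.

For $\beta\in\mathcal K$, put $\Phi_\beta(s)=2\operatorname{Re}\sum_le^{-2ils}\beta_l(s)$. This is a sum of eight functions, not all zero, with pairwise disjoint compact spectra. So $\Phi_\beta$ is real-analytic and not identically zero. The continuous functional
$$\beta\mapsto\int_0^{1/36}\Bigl(\int_0^y\Phi_\beta(s)\,ds\Bigr)^2dy$$
is therefore positive on $\mathcal K$, and has a positive minimum. For our particular $\beta$ we have $W(x-s/N)=\omega(x)\Phi_\beta(s)$ and $\omega(x)^2\geq N$. ∎

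### 3.3. Proof of Proposition 3.1

For a function $\psi$, put $\psi_\pm=\frac12(\psi\pm\tau_\pi\psi)$. Then $S\psi=S\psi_+$ is $\pi$-periodic, $R\psi=R\psi_-$ is $\pi$-antiperiodic, and $\|R\psi\|_\infty\le3\|\psi\|_1$. The same holds for $R^*$.

Let $(f,g)$ be a norming pair for $T=S+R$, and keep the notation of Section 2. Since $T\psi_+=S\psi$, we have $\lambda\geq\|S\|$. By Lemma 3.2 we may assume that $\lambda\geq30$.

**Claim 3.4.** *For large $N$, $\int b\le C2^p$.*

*Proof.* We have $\|u\|_2\le4/\lambda$, because $\|f\|_2\le1$. Since $1=\int|u|^p\le\|u\|_\infty^{p-2}\|u\|_2^2$, it follows that
$$\|u\|_\infty^{p-2}\geq\lambda^2/16 .$$
Moreover $\|u_-\|_\infty\le3/\lambda\le\frac1{10}\|u\|_\infty$, and $u_+$ is a trigonometric polynomial of degree at most $18N$. Let $|u_+|$ attain its maximum at $x_0$. By Bernstein's inequality, on the arc $|x-x_0|\le1/(72N)$ we have
$$|u|\geq\bigl(\tfrac34\cdot\tfrac9{10}-\tfrac1{10}\bigr)\|u\|_\infty\geq\tfrac12\|u\|_\infty,\qquad\text{so}\qquad a\geq2^{-p-2}\lambda^2 .$$
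For $0<y\le1/36$, let $I_y=[x_0,x_0+y/(2N)]$. Lemma 2.2 with $\varphi=\mathbf 1_{I_y}/a$ gives
$$\int b\,(T^*\mathbf 1_{I_y})^2\le2^{p+2}m(I_y)\le2^p/N.\tag{3.3}$$
On the other hand,
$$T^*\mathbf 1_{I_y}(x)=\frac1{4\pi N}\Bigl(\int_0^yW(2x-2x_0-s/N)\,ds+O(1)\Bigr).$$
By Lemma 3.3, for large $N$ we get $\int_0^{1/36}(T^*\mathbf 1_{I_y}(x))^2dy\geq c/N$ for almost every $x$. Integrating (3.3) with respect to $y$ proves the claim. ∎

For real $x,y$ we have
$$|J_qx-J_qy|\le2|x|^{q-2}|x-y|\quad(x\neq0),$$
$$|J_px-J_py|\le(p-1)(|x|^{p-2}+|y|^{p-2})|x-y| .$$
(For the first inequality, reduce to $x=1$ and consider the two signs of $y$.) By (2.1),
$$|f_-|\le2b\,|v_-|,\qquad|g_-|\le(p-1)(a+\tau_\pi a)\,|u_-| .$$
Now $\lambda u_-=Rf_-$, $\lambda v_-=R^*g_-$ and $\int a\le1$. Claim 3.4 therefore gives
$$\lambda\|u_-\|_\infty\le C2^p\|v_-\|_\infty,\qquad\lambda\|v_-\|_\infty\le6p\,\|u_-\|_\infty .$$
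By Lemma 3.2, $\lambda\to\infty$ as $N\to\infty$, uniformly in $p\in[p_1,p_2]$ and $R\in\mathcal R$. So $v_-=0$ for large $N$. Then $f=J_q(v)$ is $\pi$-periodic, and $\lambda=\|Tf\|_p=\|Sf\|_p\le\|S\|$. ∎

### 3.4. Proof of Theorem 1.2

Choose $2<p_1\le p_2$ such that $\max(p,q)\in[p_1,p_2]$ for all $p\in\mathcal E$, and take $N$ as in Proposition 3.1. Since $S^*=S$ and $\mathcal R$ is stable under adjoints, $\|S+R\|=\|S\|$ on $L_p$ for all $p\in\mathcal E$ and $R\in\mathcal R$.

Let $\Lambda=2\Gamma\cup\{-1,1\}$. Let $\chi$ be any real trigonometric polynomial with $|\chi|\le1$ whose frequencies are odd and different from $\pm1$, and put
$$\Pi_\chi\psi=F_\Lambda\psi+\langle\psi,\chi\rangle\cos .$$
Since $\chi$ annihilates $\mathcal T_\Lambda$, this is a projection onto $\mathcal T_\Lambda$. The operator $\Pi_\chi-S$ has kernel $2\cos(x-s)+\chi(s)\cos x$, so it belongs to $\mathcal R$. Hence $\|\Pi_\chi\|=\|S\|=\|\Pi_0\|=\|F_\Lambda\|$, and every $\Pi_\chi$ is minimal. The map $\chi\mapsto\Pi_\chi$ is affine and injective, which completes the proof. ∎

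## 4. Partial sums for $p$ large or close to $1$

In this section $F=F_n$, and
$$N=2n+1,\qquad\nu=\frac N2,\qquad h=\frac{2\pi}N,\qquad D(t)=\frac{\sin\nu t}{\sin(t/2)},\qquad L=\|D\|_1 .$$
Thus $L\geq1$ and $c\log N\le L\le C\log N$. By Lemma 2.1, Theorem 1.3 is a consequence of the following.

**Proposition 4.1.** *Let $p>2$ and $A=(p-1)/(4L)$. If $A$ exceeds a suitable absolute constant, then every norming pair $(f,g)$ for $F$ on $L_p$ satisfies $\hat f(j)\hat g(j)\neq0$ for $|j|\le n$.*

We assume throughout that $A$ is large. We write $o(1)$ for a quantity that tends to $0$ as $A\to\infty$, uniformly in $n$ and all other parameters.

### 4.1. The defect function

Let $\sigma$ be a real function with $|\sigma|\le1$. Its *defect* is the non-negative continuous function
$$\Delta(t)=L-|F\sigma(t)|=\min_\pm\int\bigl(|D(t-s)|\pm D(t-s)\sigma(s)\bigr)\,dm(s).\tag{4.1}$$
The next two lemmas show that $\Delta$ is rarely small. The first adapts Zygmund's proof of the exponential integrability of conjugate functions [16]. The use of $Z_1^2+Z_2^2$ to treat complex-valued functions is akin to a device of Hollenbeck and Verbitsky [4].

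**Lemma 4.2.** $\displaystyle\int e^{-5\Delta}\le\frac C{N\sqrt{\log N}}$.

*Proof.* Let $K$ be the Fejér kernel with coefficients $(1-|j|/2n)_+$, and let $\varphi=K*(e_n\sigma)$. For every $\theta$, the function $|\cos(nt+\theta)|$ has spectrum in $2n\mathbb Z$, so its convolution with $K$ is the constant $2/\pi$. Hence $|\varphi|\le2/\pi$.

Let $Z_k=X_k+iY_k$, $k=1,2$, be the algebraic polynomials with $Y_k(0)=0$ and $X_1+iX_2=\varphi$ on the circle. Write $X=X_1+iX_2$ and $Y=Y_1+iY_2$. On the closed disc we have $|X|\le2/\pi$, and $|Z_k'|\le2n$ by the Bernstein–Szegő inequality. On the circle,
$$X+iY+\hat\varphi(0)=2\sum_{j\geq0}\hat\varphi(j)e_j=e_n\sum_{|j|\le n}\frac{n-j}n\,\hat\sigma(j)e_j .$$
Multiplying by $e_{-n}$ and taking real parts, we obtain
$$F\sigma=\operatorname{Re}(ie_{-n}Y)+O(1).\tag{4.2}$$

Let $\gamma=\pi^2/4$, and consider the entire function $H=\cos\bigl(\gamma\sqrt{Z_1^2+Z_2^2}\bigr)$. At a point of the disc, let $\xi+i\eta$ be a square root of $Z_1^2+Z_2^2$. Then
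$$\xi^2-\eta^2=|X|^2-|Y|^2,\qquad\xi^2+\eta^2\le|X|^2+|Y|^2 .$$
So $|\xi|\le|X|\le2/\pi$ and $|\eta|\geq|Y|-1$. Consequently
$$\operatorname{Re}H=\cos(\gamma\xi)\cosh(\gamma\eta)\geq0,\qquad|H|\geq\sinh(\gamma|\eta|).$$
Since $H(0)\in[0,1]$ and $\operatorname{Re}H\geq0$, the Taylor coefficients of $H$ have modulus at most $2$. The mean of $|H|^2$ on the circle of radius $1-1/N$ is therefore at most $CN$. As $Y$ changes by $O(1)$ along each radius from this circle to the unit circle, we get
$$\int e^{2\gamma|Y|}\le CN.\tag{4.3}$$

On an arc of length $2\pi/n$, the function $Y$ is constant up to $O(1)$. By (4.2), on such an arc $F\sigma(t)=y\cos(nt-\theta)+O(1)$ and $|Y|=y+O(1)$, for some constants $y\geq0$ and $\theta$. The mean of $e^{2\gamma y|\cos|}$ is at most $Ce^{2\gamma y}/\sqrt{1+y}$. Summing over $n$ arcs gives
$$\int e^{2\gamma|F\sigma|}\le C\int\frac{e^{2\gamma|Y|}}{\sqrt{1+|Y|}}\le\frac{CN}{\sqrt{\log N}} .$$
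For the last step, treat the set $\{e^{2\gamma|Y|}\le\sqrt N\}$ trivially and use (4.3) on its complement. The lemma follows because $e^{-2\gamma L}\le CN^{-2}$ and $2\gamma<5$. ∎

**Lemma 4.3.** *For all $t,t'\in\mathbb T$, $\ \Delta(t)+\Delta(t')\geq c\min(1,N|t-t'|)^2$.*

*Proof.* We may assume that $t'=0$ and $0<t\le\pi$. Put $D_t=D(\cdot-t)$. By (4.1),
$$\Delta(0)+\Delta(t)\geq2\int_E\min(|D|,|D_t|),$$
where $E$ is one of the sets $\{DD_t>0\}$ and $\{DD_t<0\}$. We bound the integral from below for both sets.

Suppose that $t\geq h$. Let $\ell$ be the largest multiple of $h$ not exceeding $t$, so that $\ell\geq t/2$. The function $\sin\nu s\,\sin\nu(s-t)$ is $h$-periodic. Hence, for almost every $s\in(t-\ell,t)$, the product $DD_t$ has opposite signs at $s$ and $s+\ell$. At both points,
$$\min(|D|,|D_t|)\geq t^{-1}\min\bigl(|\sin\nu s|,|\sin\nu(s-t)|\bigr).$$
The minimum on the right is at least $1/4$ on two thirds of each period. So both integrals are at least $c$.

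Suppose now that $t<h$. We use the elementary inequality
$$D(s)\geq N(1-|s|/h)\qquad(|s|\le h).\tag{4.4}$$
It shows that $D,D_t\geq N/4$ when $|s-t/2|\le h/4$. When $h+t/3\le s\le h+2t/3$, the formula for $D$ gives $D(s)\le-cN^2t$ and $D_t(s)\geq cN^2t$. So both integrals are at least $c(Nt)^2$. ∎

### 4.2. Concentration of the norming functional

Fix a norming pair $(f,g)$ for $F$. From now on, $\Delta$ is the defect of
$$\sigma=\max(-1,\min(1,2f)).$$

**Lemma 4.4.** *We have $\|u\|_\infty\le2$, $\ \frac12\le\|g\|_1\le1$, and $\int|g|e^{A\Delta/2}\le C\sqrt A$.*

*Proof.* Let $w$ be a real trigonometric polynomial of degree at most $n$. Since $|w''|\le n^2\|w\|_\infty$, we have $|w|\geq(1-\frac1{2p})\|w\|_\infty$ within distance $1/(n\sqrt p)$ of a maximum point of $|w|$. Hence
$$\|w\|_\infty^p\le2\pi n\sqrt p\,\|w\|_p^p.\tag{4.5}$$
Put $U=(4\pi n\sqrt p)^{1/p}$. Then $1\le U\le2$, since $A$ is large.

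For $t\in\mathbb T$, consider the test function
$$f_t(s)=\max\bigl(|f(s)|,\tfrac12\bigr)\operatorname{sgn}D(t-s).$$
It satisfies $\|f_t\|_p^p\le2$, so $Ff_t(t)\le\lambda U$ by (4.5). Since $\max(|f|,\frac12)=\frac12+|f-\frac\sigma2|$, we also have
$$Ff_t(t)\geq\tfrac12L+\bigl|F(f-\tfrac\sigma2)(t)\bigr|\geq\lambda|u(t)|+\tfrac12\Delta(t).$$
Using $\lambda\le L$, we deduce that
$$|u|\le U-\frac\Delta{2\lambda}\le Ue^{-\Delta/(4L)} .$$
Thus $\|u\|_\infty\le2$, and $1=\int gu\le2\|g\|_1\le2$. Moreover $|g|=|u|^{p-1}\le4\pi n\sqrt p\,e^{-A\Delta}$. For $A\geq10$, Lemma 4.2 gives
$$\int|g|e^{A\Delta/2}\le C\sqrt{p/\log N}\le C\sqrt A .\qquad∎$$

Translate the pair so that $\Delta$ attains its minimum at $0$. Then $\Delta(t)\geq c\min(1,N|t|)^2$ by Lemma 4.3. With $\delta=A^{-1/4}$, Lemma 4.4 gives
$$\int_{N|t|>\delta}|g|e^{A\Delta/4}\le C\sqrt A\,e^{-c\sqrt A}=o(1).\tag{4.6}$$
So the integral of $|g|$ over the short arc $\{N|t|\le\delta\}$ is at least $1/4$, and $|u|\geq1$ at some point of this arc. Since $|u'|\le2n$, the function $u$ has constant sign there. Replacing $(f,g)$ by $(-f,-g)$ if necessary, we take this sign to be positive. We now have
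$$\hat g(0)\geq\tfrac12-o(1),\qquad\int|g(t)|\min(1,N|t|)\,dm(t)=o(1).\tag{4.7}$$
In particular $\hat g(j)=\hat g(0)+o(1)\neq0$ for $|j|\le n$. This is the first half of Proposition 4.1.

### 4.3. A moment estimate

The coefficients of $f$ are more delicate, since they can be as small as $1/N$. To control them we must strengthen (4.7). Put
$$M=N\int|g(t)|\,|t|\,dm(t),\qquad V=Fg=\lambda v,\qquad w(t)=V(t)\sin(t/2)\quad(t\in\mathbb R).$$
Writing $\frac t2=\frac{t-s}2+\frac s2$ gives $w=w_0+w_1$, where
$$w_0(t)=\int_{-\pi}^\pi\sin\nu(t-s)\cos(s/2)\,g(s)\,dm(s),$$
$$w_1(t)=\int_{-\pi}^\pi\kappa(t-s)\sin(s/2)\,g(s)\,dm(s),\qquad\kappa(x)=D(x)\cos(x/2).$$
By (4.7), $w_0(t)=\rho\sin(\nu t-\theta)$ for some real $\theta$ and some $\rho\in[\frac13,1]$.

**Lemma 4.5.** $M=o(1)$.

*Proof.* Expanding $\cos((t-s)/2)$ shows that $|w_1|\le|Fg_1|+|Fg_2|$ for two functions with $\|g_k\|_1\le M/N$. By Kolmogorov's inequality, the set
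$$\Omega=\{s\in(0,2\pi):|w_1(s)|\geq1/12\}$$
has Lebesgue measure at most $CM/N$. Note also that $\sigma$ and $w$ have the same sign on $(0,2\pi)$.

Fix $0<t\le\pi$. Let $\ell=3\cdot2^kh$, where $k\geq0$ is an integer such that $\ell\le t$. For $y\in(\ell/3,2\ell/3)$, the points $s=t-y$ and $s'=s+\ell$ lie in $(0,2\pi)$. Call $y$ *good* if
$$|\sin\nu y|\geq\tfrac14,\qquad|w_0(s)|\geq\tfrac\rho4,\qquad s,s'\notin\Omega .$$
Each of the first two conditions excludes less than one sixth of the interval. So there is an absolute constant $C_2$ such that, if $\ell\geq C_2M/N$, the good $y$ have Lebesgue measure at least $\ell/9$.

Let $y$ be good. Then $w$ has the sign of $w_0$ at $s$ and at $s'$. Since $\nu\ell\in\pi\mathbb Z$ and $s<t<s'$, the function $D(t-\cdot)\sigma$ has opposite signs at these two points. Moreover $|D(t-\cdot)|\geq3/(4\ell)$ at both. For either choice of sign in (4.1), the integrand is therefore at least $3/(4\ell)$ at one of them. Hence the set $\{s:\ell/3<|s-t|<2\ell/3\}$ contributes at least $c$ to $\Delta(t)$.

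These sets are pairwise disjoint as $k$ varies, and at least $\log_2(Nt/(1+M))-C$ values of $k$ satisfy $C_2M/N\le\ell\le t$. Thus
$$N|t|\le C(1+M)e^{C\Delta(t)} .$$
Applying the argument to the reflected pair gives the same inequality for $-\pi\le t<0$. By (4.6),
$$M\le\delta+C(1+M)\int_{N|t|>\delta}|g|e^{C\Delta}\le(1+M)\,o(1).$$
Since $M$ is finite, the lemma follows. ∎

### 4.4. The coefficients of the norming vector

Put $\varepsilon=q-1=1/(4LA)$, so that $N^\varepsilon=1+o(1)$ and $A^\varepsilon=1+o(1)$. Let $\phi=J_q(V)=\lambda^\varepsilon f$. The next lemma says that, like $\operatorname{sgn}D$, the function $\phi$ is nearly $h$-antiperiodic except at the origin.

**Lemma 4.6.** *We have*
$$\int_{-h}^h|\phi(t)-1|\,dt=o(1)\,h,\qquad\int_0^{2\pi-h}|\phi(t)+\phi(t+h)|\,dt=o(1)\,h .$$

*Proof.* We have $|V|\le N$, so $|\phi|\le1+o(1)$. Since $|D'|\le N^2$, we also have $|V-\hat g(0)D|\le NM$. By (4.4) and (4.7), $V(t)\geq N/(3A)$ when $|t|\le(1-6M-1/A)h$. At such points $\phi=1+o(1)$, which proves the first estimate.

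On $(0,2\pi)$ we have $\phi=\beta J_q(w)$, where $\beta(t)=\sin(t/2)^{-\varepsilon}\geq1$. From $\beta(t)\le(\pi/t)^\varepsilon$ on $(0,\pi]$, we get $\int_0^h(\beta-1)\,dt=o(1)h$ and $\beta\le2$ on $[h,2\pi-h]$. As $\beta$ is symmetric about $\pi$ and decreasing on $(0,\pi]$,
$$\int_0^{2\pi-h}|\beta(t+h)-\beta(t)|\,dt\le2\int_0^h(\beta-1)\,dt=o(1)\,h .$$
The bounds $|\kappa|\le N$ and $|\kappa'|\le N^2$ give
$$|w_1|\le M,\qquad|w_1'|\le NM,\tag{4.8}$$
so that $|J_q(w)|\le2$. Put $\Psi(t)=J_q(w(t))+J_q(w(t+h))$. Then
$$\phi(t)+\phi(t+h)=\beta(t)\Psi(t)+\bigl(\beta(t+h)-\beta(t)\bigr)J_q(w(t+h)),$$
and it suffices to prove that $\int_0^{2\pi}|\Psi|\,dt\le CMh$.

Divide $[0,2\pi]$ into $N$ intervals $I$ of length $h$, and let $d_I=\max_{t\in I}|w(t)+w(t+h)|$. We have $w_0(t+h)=-w_0(t)$ and
$$|\kappa(x)+\kappa(x+h)|=|\sin\nu x|\,\Bigl|\cot\frac x2-\cot\frac{x+h}2\Bigr|\le\frac{CN}{\bigl(1+N\operatorname{dist}(x,2\pi\mathbb Z)\bigr)^2}.$$
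Inserting this in the formula for $w_1$ and summing over $I$ gives $\sum_Id_I\le CM$. In particular $d_I\le1/20$.

Since $J_q$ is odd and increasing, on $I$ we have $|\Psi|\le\Theta(w)$, where $\Theta(y)=J_q(y+d_I)-J_q(y-d_I)$. This function satisfies
$$\Theta(y)\le Cd_I\quad\text{for }|y|\geq\tfrac1{10},\qquad\int_{-1}^1\Theta(y)\,dy\le Cd_I .$$
By (4.8), the set $I\cap\{|w|<1/10\}$ is contained in $I\cap\{|w_0|\le\rho/2\}$. The latter consists of at most two intervals, on which $|w|\le1$ and $|w'|\geq cN$. Changing variables on these intervals, we obtain $\int_I|\Psi|\,dt\le Chd_I$. Summing over $I$ finishes the proof. ∎

*End of the proof of Proposition 4.1.* For $|j|\le n$, Lemma 4.6 gives
$$2\pi(1+e^{ijh})\hat\phi(j)=\int_{-h}^{2\pi-h}\bigl(\phi(t)+\phi(t+h)\bigr)e^{-ijt}dt=2\int_{-h}^0e^{-ijt}dt+o(1)\,h .$$
Since $|j|h\le\pi$, the main term has modulus at least $4h/\pi$. Hence $\hat\phi(j)\neq0$, and so $\hat f(j)\neq0$. This proves the proposition, and Theorem 1.3 with it. ∎

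## 5. Remaining questions

The proof of Lemma 4.4 needs $A$ to be large. For fixed $p$ we have $A\to0$ as $n\to\infty$, so a different argument is required for the following.

**Question 5.1.** Is $F_n$ the only minimal projection when $n\geq2$ and $2<\max(p,q)<C_0\log(n+1)$?

By Lemma 2.1, it would suffice to find one norming pair whose Fourier coefficients have no zero in $\{-n,\dots,n\}$.

Finally, the spectrum in Theorem 1.2 depends on the compact set $\mathcal E$.

**Question 5.2.** Is there a single finite symmetric spectrum for which uniqueness fails at all $p\neq2$ sufficiently close to $2$?
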